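\documentclass[10pt,letterpaper,twocolumn]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\twocolumn[
\begin{center}
{\Large\bf Exact phase shift of light beams in lead glass and its soliton limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
A large phase shift of nonlocal solitons in lead glass was observed by Shou \emph{et al.} [Opt. Lett. {\bf 36}, 4194 (2011)]. From the full thermal model, with no trial profile, we derive an exact law for the intensity-weighted fringe shift of an arbitrary beam in an absorbing rod of arbitrary cross section. The shift is enclosed between explicit bounds that are set by the input beam. It is proved that in long and wide convex rods no beam of bounded energy accumulates more phase than the fundamental soliton, and that the round rod is the best of a given area. For the reported experiment, with nominal material constants, the model requires at least 38 mW per $\pi$ shift, against the 9.5 mW measured. The discrepancy is therefore not caused by the approximations made earlier.

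\smallskip
\emph{OCIS codes:} 190.6135, 190.5940, 190.4870
\end{quote}
\medskip
]

\noindent Spatial solitons in strongly nonlocal media were introduced by Snyder and Mitchell \cite{Snyder}, and Guo \emph{et al.} predicted that their phase grows much faster than that of local solitons \cite{Guo}. Lead glass, where the nonlocality comes from heat conduction \cite{Rotschild}, offered a test. Shou \emph{et al.} placed a glass rod in an interferometer and obtained a $\pi$ shift by changing the power by about 10 mW \cite{Shou}. The effect was later extended to cross-phase modulation \cite{ShouXPM} and to planar geometry \cite{Shou1D}.

The theory of Ref.~\cite{Shou} takes a Gaussian beam on the axis of a round rod, replaces the index well by a parabola and neglects attenuation. The parabolic model is known to err by factors of up to two, and variational profiles do considerably better \cite{Aleksic,Alberucci}, but they come with no error bound. The closest exact result is due to Stubbe \cite{Stubbe}, who determined how the propagation constant of the stationary, lossless soliton in the infinite plane depends on its power. A beam whose power is tuned is not stationary, however. It breathes, in general aperiodically \cite{Breather}, and in the experiment it loses a third of its power. To our knowledge there is neither an exact expression for the phase of such a beam nor a proved limit on its size. This matters because the measured sensitivity was well above the calculated one \cite{Shou,ShouXPM}, and the approximations could not be excluded as the cause.

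In this Letter we obtain the fringe shift exactly for any input, cross section and absorption [Eq.~(\ref{law})], and we bound it from both sides at any length [Eq.~(\ref{bounds})]. We then find its sharp upper limit in long and wide rods [Eqs.~(\ref{limit}) and (\ref{best})] and compare the bounds with the published data. No new measurement or simulation is reported.

Let the cross section $\Omega$ be a bounded domain with a smooth boundary and area $\pi R^2$. Transverse lengths are in units of an arbitrary $w_0$, and the distance $0\le z\le L$ is in units of $2kw_0^2$, where $k=n_0k_0$ is the wave number in the glass. With attenuation included, the model of Refs.~\cite{Rotschild,Shou} reads
\begin{subequations}\label{model}
\begin{align}
&i\partial_za+\Delta a+Na+\tfrac{i}{2}\mu a=0,\\
&-\Delta N=|a|^2,\qquad a=N=0\ \ \text{on }\partial\Omega .
\end{align}
\end{subequations}
Thus the wall has a fixed temperature and reflects any light that reaches it. Here $\mu=2kw_0^2\alpha$, and an input power $P$ corresponds to $p=\int|a(x,0)|^2dx=2\alpha\beta k^2w_0^2P/(n_0\kappa)$. The constants $\alpha$, $\beta$ and $\kappa$ are the absorption coefficient, the thermo-optic coefficient and the thermal conductivity. Setting $a=\sqrt p\,e^{-\mu z/2}u$ and $\rho=|u|^2$, we have $\int\rho=1$ and
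\begin{equation}\label{u}
i\partial_zu+\Delta u+8\pi qVu=0,\quad V=\int G(x,y)\rho(y)dy,
\end{equation}
where $G$ is the Dirichlet Green function of $\Omega$, $q=q_0e^{-\mu z}$ and $q_0=p/8\pi$. We define
\begin{equation}
K=\int|\nabla u|^2,\quad \ell=4\pi\int\rho V,\quad H=K-q\ell .
\end{equation}
The quantity $\ell\ge0$ is the normalized temperature rise seen by the light. A subscript $0$ marks input values and a dot stands for $d/dz$. Equation~(\ref{u}) gives the energy balance
\begin{equation}\label{energy}
\dot H=\mu q\ell .
\end{equation}

The input profile is any normalized function in $H^2\cap H^1_0(\Omega)$, either fixed or smoothly dependent on $p$. The map $u\mapsto Vu$ is smooth on this space and obeys $\|Vu\|_{H^2}\le C_\Omega K\|u\|_{H^2}$. Hence the solution is unique, is differentiable in $p$, and exists as long as $K$ is bounded \cite{Cazenave}. We show below that $K$ is always bounded.

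A beam that changes shape has no single phase, so we start from what the interferometer records. When the power changes by $dp$, the fringe at a point $x$ moves by $\partial_p\arg u\,dp$. The mean of this rate, weighted by the intensity, is
\begin{equation}
S(z)=\int\rho\,\partial_p\arg u={\rm Im}\int\bar u\,\partial_pu .
\end{equation}
Equivalently, $S\,dp$ is Pancharatnam's phase difference \cite{Pancharatnam} between the fields at $p$ and $p+dp$. The fringe shift that the glass produces as the power is raised from zero is $\Theta(p)=\int_0^p[S(L)-S(0)]dp'$. If the pattern moves rigidly, $\Theta$ is the shift of every fringe.

Now differentiate Eq.~(\ref{u}) with respect to $p$. Since $\Delta+8\pi qV$ is self-adjoint, only its own derivative contributes to $\dot S$, and $\dot S=e^{-\mu z}\int\rho\,\partial_p(pV)$. The symmetry of $G$ gives $\int\rho\,\partial_pV=\partial_p\ell/8\pi$, so that
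\[
\dot S=\frac{e^{-\mu z}}{4\pi}\Big(\ell+\frac p2\,\partial_p\ell\Big).
\]
Introduce the effective length $L_e=\int_0^Le^{-\mu z}dz$ and the mean $\bar\ell=L_e^{-1}\int_0^Le^{-\mu z}\ell\,dz$. Integration over $z$, and then by parts over $p$, yields
\begin{equation}\label{law}
\Theta(p)=\frac{L_e}{8\pi}\Big[p\,\bar\ell(p)+\int_0^p\bar\ell(p')\,dp'\Big].
\end{equation}
This law is exact. No phase and no derivative with respect to power remains on its right side, so any bound on the temperature becomes a bound on the fringe shift. In physical units $L_ep/4\pi=\chi P$, where $\chi=k_0\beta(1-e^{-\mu L})/(4\pi\kappa)$.

To bound $\ell$ we use Stubbe's inequality \cite{Stubbe} (see also Ref.~\cite{DFJ}). Put $I[v]=-\iint|v(x)|^2|v(y)|^2\ln|x-y|^2dxdy$. For $v\in H^1(\mathbb R^2)$ with $\int|v|^2=1$ and $\int|v|^2\ln(1+|x|)<\infty$,
\begin{equation}\label{stubbe}
I[v]\le\ln\int|\nabla v|^2+c_* .
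\end{equation}
Equality holds for the fundamental soliton of the infinite plane, a smooth and exponentially decaying profile that has $K=q$. The sharp constant satisfies $\gamma-\ln2\le c_*\le0$, where $\gamma$ is Euler's constant and the lower value belongs to a Gaussian. The numerical solution in Ref.~\cite{Stubbe} corresponds to $c_*\approx-0.105$.

Replace $\Omega$ by the disc of radius $R$, and $|u|$ by its radially decreasing rearrangement $u^*$. This cannot decrease $\ell$ \cite{Talenti} and cannot increase $K$ \cite{Polya}. In the disc Newton's theorem gives $\ell=\ln R^2+I[u^*]$. For every cross section and every $c\ge c_*$, therefore,
\begin{equation}\label{ineq}
\ell\le\ln(R^2K)+c .
\end{equation}

Choose a number $K_*>0$ such that
\begin{equation}\label{cond}
K_*-q_0\ell_*\ge H_0,\qquad \ell_*=\ln(R^2K_*)+c,
\end{equation}
and let $W(z)=\int_0^ze^{-\mu z'}(\ell-\ell_*)dz'$. Integrating Eq.~(\ref{energy}) we find
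\[
K=H_0+q_0\ell_*+q_0(\dot W+\mu W)\le K_*+q_0(\dot W+\mu W).
\]
By Eq.~(\ref{ineq}), $e^{\mu z}\dot W\le\ln(K/K_*)\le K/K_*-1$. The two inequalities combine into
\[
(K_*-q)\dot W\le\mu qW,\qquad W(0)=0 .
\]
If $K_*>q_0$, Gr\"onwall's lemma gives $W\le0$, whence also $\dot W\le0$ and $K\le K_*$. If $K_*<q(L)$, division by $K_*-q$ reverses the inequality, and $W\ge0$. Consequently, \emph{for any two numbers $K_+>q_0$ and $0<K_-<q_0e^{-\mu L}$ that satisfy Eq.~(\ref{cond}), $K\le K_+$ throughout the rod and}
\begin{equation}\label{bounds}
\ln(R^2K_-)+c\le\bar\ell\le\ln(R^2K_+)+c .
\end{equation}
Such numbers always exist, because $K_*-q_0\ln K_*$ diverges both at $0$ and at $\infty$. With $c=0$, Eqs.~(\ref{law}) and (\ref{bounds}) enclose the fringe shift using only two integrals of the input beam, $K_0$ and $\ell_0$.

Equation~(\ref{bounds}) still allows a breather, which is periodically narrower than the soliton, to collect more phase than the soliton. We now show that this does not happen over long distances. Let $\Omega$ be the dilation by $R$ of a fixed smooth convex domain of area $\pi$ that contains the origin. Let $r(x)$ be its conformal radius, defined by $2\pi G(x,y)+\ln|x-y|\to\ln r(x)$ as $y\to x$, and put $r_\Omega=\max r(x)$. We claim the following. \emph{Fix $p>0$ and the total absorption $\mu L$, and let $R$ and $L$ tend to infinity independently. For all inputs of bounded energy, in the sense that $H_0+q_0\ln R^2$ stays below a fixed constant,}
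\begin{equation}\label{limit}
\begin{split}
&\bar\ell\ge\ell_0-K_0/q_0+b-o(1),\\
&\bar\ell\le\ln(r_\Omega^2q_0)+c_*-1+b+o(1),
\end{split}
\end{equation}
\emph{where $b=\mu L/(e^{\mu L}-1)$, and $b=1$ without loss.} The energy condition is met by any fixed profile launched at a distance of order $R$ from the wall. The beam may be asymmetric, tilted or split into several spots. In the proof, $C$ denotes constants independent of $R$, $L$, $z$ and the scale $\lambda$ introduced below. We write $\pair{F}=\iint F(x,y)\rho(x)\rho(y)dxdy$.

The energy condition lets us choose $K_+$ independently of $R$ and $L$, so $K\le C$. Equation~(\ref{energy}) is equivalent to $d(H/q)/dz=\mu K/q$, that is,
\[
\ell=\frac Kq-\frac{H_0}{q_0}-\mu\int_0^z\frac Kq\,dz' .
\]
Hence $\ell\ge\ln R^2-C$ everywhere, and the weighted mean is
\begin{equation}\label{mean}
\bar\ell=\frac bL\int_0^L\frac Kq\,dz-\frac{H_0}{q_0}.
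\end{equation}
We shall also need the bound
\begin{equation}\label{coulomb}
\int\frac{\rho(y)}{|x-y|}dy\le2\sqrt K,
\end{equation}
which follows from ${\rm div}(y/|y|)=1/|y|$ by an integration by parts.

We first show that the beam stays together. The hyperbolic metric of $\Omega$ is $2|dx|/r(x)$, and $2\pi G=\ln\coth(\delta/2)$ in terms of the hyperbolic distance $\delta$. Since $\delta\ge2|x-y|/r_\Omega$ and $\coth t\le1+1/t$, we have $2\pi G\le\ln(1+r_\Omega/|x-y|)$. Thus
\[
\ell\le\ln r_\Omega^2+I[u]+2\pair{\ln(1+|x-y|/r_\Omega)} .
\]
The last term is bounded and $r_\Omega$ is proportional to $R$, so $I[u]\ge-C$. From $\ln(1+t)\le\ln t+1/t$ and Eq.~(\ref{coulomb}) it follows that
\begin{equation}\label{tight}
\pair{\ln(1+|x-y|)}\le C .
\end{equation}
Pairs of points more than $\sqrt R$ apart then have weight at most $C/\ln R$. The last term above therefore tends to zero, and uniformly in $z$
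\begin{equation}\label{local}
\ell\le\ln r_\Omega^2+I[u]+o(1).
\end{equation}

The beam also stays away from the wall. Let $d(x)\le R$ be the distance to $\partial\Omega$. Comparison with the tangent half-plane gives $2\pi G\le\ln(1+2d(x)/|x-y|)$. Jensen's inequality and Eq.~(\ref{coulomb}) then give $\ell\le2\int\rho\ln(1+4d\sqrt K)$. If $m$ is the fraction of the power in the layer $d<\sqrt R$, this implies $\ell\le\ln R^2-m\ln R+C$, so $m\le C/\ln R$. Hardy's inequality for convex domains, $\int\rho/d^2\le4K$ \cite{Hardy}, now yields
\begin{equation}\label{wall}
\int\rho/d\le R^{-1/2}+2\sqrt{mK}=o(1).
\end{equation}

Let $j={\rm Im}(\bar u\nabla u)$, so that $\partial_z\rho=-2\,{\rm div}j$. For a smooth weight $\psi(x)$, the moment $M=\int\nabla\psi\cdot j$ obeys the virial identity (cf.\ Ref.~\cite{Kavian})
\begin{equation}\label{virial}
\begin{split}
\dot M={}&2\int D^2\psi(\nabla u,\nabla\bar u)-\frac12\int\rho\,\Delta^2\psi\\
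&+8\pi q\int\rho\,\nabla\psi\cdot\nabla V-\oint\partial_\nu\psi\,|\partial_\nu u|^2,
\end{split}
\end{equation}
where $D^2\psi$ is the Hessian and $\nu$ is the outer normal. Take first $\psi=|x|^2/2R$. Then $|M|\le C$, the first term is $2K/R$, the second vanishes, and $\partial_\nu\psi\ge1/C$. The third term is not positive, by Pohozaev's identity $\int\rho\,x\cdot\nabla V=-\frac12\oint(x\cdot\nu)|\nabla V|^2$. Integration over $z$ gives
\begin{equation}\label{flux}
\frac1L\int_0^L\!\oint|\partial_\nu u|^2\,dz\le C\Big(\frac1R+\frac1L\Big).
\end{equation}

Next we take a weight that follows the beam. This device, and the control of the wall term by a second weight, come from the interaction Morawetz method of scattering theory \cite{CKSTT,Planchon}. For large $\lambda$ set
\[
\phi=\lambda^2(1+|x|^2/\lambda^2)^{1/2},\qquad h=(1+|x|^2/\lambda^2)^{-3/2}.
\]
The eigenvalues of $D^2\phi$ lie between $h$ and $1$. Moreover $|\nabla\phi|\le\lambda$, $|\Delta^2\phi|\le C/\lambda^2$ and $|\nabla h|\le3h/2\lambda$. Define the convolutions $\psi=\phi*\rho$ and $\eta=h*\rho\le1$. By Eq.~(\ref{tight}), splitting the pairs at $|x-y|=\sqrt\lambda$,
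\[
\tau=1-\int\eta\rho\le C/\ln\lambda .
\]
As $\psi$ now depends on $z$, Eq.~(\ref{virial}) acquires the extra term $-2\iint D^2\phi(x-y)(j(x),j(y))\,dxdy$. Write $j=\rho\xi$ and $\zeta=\xi(x)-\xi(y)$. The extra term and the first term of Eq.~(\ref{virial}) add up to $2\mathcal K$, where
\[
\mathcal K=\int D^2\psi(\nabla|u|,\nabla|u|)+\tfrac12\pair{D^2\phi(x-y)(\zeta,\zeta)} .
\]
Since $\frac12\pair{|\zeta|^2}\le\int\rho|\xi|^2$, we have
\begin{equation}\label{kin}
\int\eta\,\big|\nabla|u|\big|^2\le\mathcal K\le K .
\end{equation}

For the force term, Green's formula splits $V$ into the free potential $-(2\pi)^{-1}\int\ln|x-y|\rho(y)dy$ and the potential of the wall density $-\partial_\nu V$. This density is nonnegative and has unit total, so the gradient of its potential is at most $1/(2\pi d)$. The free potential contributes $-2q\pair{g}$ to $\dot M$, with
\[
g=\frac{[\nabla\psi(x)-\nabla\psi(y)]\cdot(x-y)}{|x-y|^2}.
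\]
Here $g$ is an average of $D^2\psi$ along the segment from $y$ to $x$, so $g\le1$. On that segment $h(\cdot-s)$ is smallest at an end point, and is therefore at least $h(x-s)+h(y-s)-1$. Hence $g\ge\eta(x)+\eta(y)-1$, and $1-2\tau\le\pair{g}\le1$. Collecting the terms,
\[
|\dot M-2(\mathcal K-q)|\le\frac{C}{\ln\lambda}+C\lambda\Big(\int\frac\rho d+\oint|\partial_\nu u|^2\Big),
\]
while $|M|\le C\lambda$. We integrate over $z$, once with weight $1$ and once with weight $1/q$, whose total variation is bounded. Equations~(\ref{wall}) and (\ref{flux}) give
\begin{equation}\label{average}
\begin{split}
\Big|\frac1L\int_0^L(\mathcal K-q)dz\Big|&+\Big|\frac1L\int_0^L\Big(\frac{\mathcal K}{q}-1\Big)dz\Big|\\
&\le\frac{C}{\ln\lambda}+\lambda\,o(1).
\end{split}
\end{equation}
Insert $K\ge\mathcal K$ into Eq.~(\ref{mean}), let $R,L\to\infty$, and then let $\lambda\to\infty$. This proves the first line of Eq.~(\ref{limit}).

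For the second line put $v=\sqrt\eta\,|u|$, so that $\int v^2=1-\tau$. Because $|\nabla\sqrt\eta|\le3/4\lambda$, Eq.~(\ref{kin}) gives $\int|\nabla v|^2\le\mathcal K+C/\lambda$. Also, by $-\ln t\le1/t$ and Eq.~(\ref{coulomb}),
\[
I[u]-I[v]\le2\pair{[1-\eta(x)\eta(y)]/|x-y|}\le8\tau\sqrt K .
\]
Apply Eq.~(\ref{stubbe}) to $v/\sqrt{1-\tau}$, and use $\ln t\le\ln q+t/q-1$. Equation~(\ref{local}) becomes
\[
\ell\le\ln(r_\Omega^2q)+c_*+\frac{\mathcal K-q}{q}+\frac{C}{\ln\lambda}+o(1).
\]
Now average with the weight $e^{-\mu z}/L_e$. The mean of $\ln q$ is $\ln q_0-1+b$. Since $e^{-\mu z}/q=1/q_0$, the mean of $(\mathcal K-q)/q$ is controlled by Eq.~(\ref{average}). Taking the limits in the same order completes the proof of Eq.~(\ref{limit}).

The two lines of Eq.~(\ref{limit}) coincide when the input is the soliton profile, centered where $r(x)=r_\Omega$ and smoothly cut off at a distance of order $R$. Indeed, in that case $K_0=q_0+o(1)$ and $\ell_0=\ln(r_\Omega^2q_0)+c_*+o(1)$. For a Gaussian input at the same point, with $K_0=q_0$, the two lines differ by $c_*+\ln2-\gamma\approx0.01$.

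Suppose that the energy condition holds uniformly for all powers up to $p$. Then $\bar\ell-\ln R^2\le C$ at all these powers by Eq.~(\ref{bounds}), and Fatou's lemma can be applied to Eq.~(\ref{law}). We arrive at
\begin{equation}\label{best}
\frac{\Theta(p)}{L_e}\le\frac{p}{4\pi}\Big[\ln\frac{r_\Omega^2p}{8\pi}+c_*+b-\frac32\Big]+o(1).
\end{equation}
Equality holds if the input is the above soliton profile at every power. To see this, note that such an input has $H_0\le q_0[C-\ln(R^2q_0)]$ for $q_0R^2\ge1$. Equation~(\ref{bounds}), with $K_-$ a fixed multiple of $q_0$, then gives $\bar\ell-\ln R^2\ge\ln q_0-C$. At lower powers the same bound follows from $\bar\ell\ge0$. This minorant is integrable, so the limit passes under the integral in Eq.~(\ref{law}).

Thus no shaping or steering of such an input yields a larger total shift than the soliton. Since $r_\Omega\le R$, with equality only for the disc \cite{Polya}, the round rod is the best one of a given area. For a lossless round rod the right side of Eq.~(\ref{best}) reduces to Stubbe's propagation constant plus the contribution $(p/4\pi)\ln R^2$ of the wall, and replacing $c_*$ by $\gamma-\ln2$ gives the variational value of Ref.~\cite{Aleksic}. What is new is that this value limits nonstationary beams as well. The error terms in our proof decay very slowly, so for an actual sample we rely on Eq.~(\ref{bounds}).

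The rods of Ref.~\cite{Shou} had radii of 7.5 and 1.5 mm, a length of 60 mm, $n_0=1.9$ and $\alpha=0.07$ cm$^{-1}$ at 532 nm. Between 190 and 340 mW the fringes moved at 330 and 290 rad/W respectively, that is, by 49.5 and 43.5 rad. These figures refer to a fringe tracked through the center of the pattern. We identify its motion with $\Theta$, which is exact for a rigidly moving pattern. We adopt the nominal constants $\beta=14\times10^{-6}$ K$^{-1}$ and $\kappa=0.7$ W/(m\,K) for lead glass \cite{Rotschild}, of which only the ratio enters. Then $\chi=6.45$ rad/W, and the measured critical power of 260 mW corresponds to a Gaussian $1/e$ intensity radius of 36.1 $\mu$m. This agrees with the 37.5 $\mu$m used for the same critical power in Ref.~\cite{ShouXPM}, which checks the ratio $\beta/\kappa$.

With $w_0=36.1\ \mu$m we have $q_0=P/(260\ {\rm mW})$, and $\ln R^2=10.67$ and $7.45$. A centered Gaussian of radius $w_0$ has $K_0=1$ and $\ell_0=\ln R^2-0.116$, its truncation at the wall being negligible. For $c=0$, Eq.~(\ref{cond}) reads $K_*-q_0\ln K_*\ge1+0.116\,q_0$. Admissible pairs $(K_-,K_+)$ are $(0.38,1.25)$ at 190 mW, $(0.71,2.16)$ at 340 mW, and $(0.38,2.16)$ in between. Equations~(\ref{law}) and (\ref{bounds}) then confine the mean slope over this range to
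\begin{equation}
\chi(\ln R^2-1.02)\le\frac{\delta\Theta}{\delta P}\le\chi(\ln R^2+1.88).
\end{equation}
This is 62--81 rad/W for the thick rod and 41--61 rad/W for the thin one. On average a $\pi$ shift requires at least 38 and 51 mW, whereas 9.5 and 10.5 mW were reported.

The conclusion does not depend on the Gaussian shape or on the alignment. Any input whose rms angle in air is below 0.1 rad has $K_0\le(0.1k_0w_0)^2<1820$. As $\ell_0\ge0$, the value $K_+=1850$ is admissible at all powers up to 340 mW. The entire shift from zero to 340 mW is then below 40 and 33 rad in the two rods. Since $\Theta\ge0$ at 190 mW, neither rod can reach the increment that was measured.

With these constants, something must therefore be added to Eq.~(\ref{model}). Shou \emph{et al.} pointed to thermal stress \cite{Shou}. Imperfect cooling is another candidate. Let the wall of a round rod obey $-\partial_\nu N=BN/R$, where $B$ is the Biot number. For an axisymmetric beam this adds the constant $1/(2\pi B)$ to $V$. The intensity is unchanged at every $z$, while the slope increases by exactly $2\chi/B$. Both measured slopes would be reproduced by $B\approx0.05$. The cooling is not described in Ref.~\cite{Shou}, so this is only a hypothesis. It could be tested by changing the heat sink, which should alter the phase sensitivity but not the critical power.

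In conclusion, we have derived an exact law for the mean fringe shift of a beam in lead glass, together with explicit bounds that hold for any input, cross section, length and absorption. In long and wide convex rods, the fundamental soliton in a round rod gives the largest shift among beams of bounded energy. With nominal constants, the reported $\pi$ shift per 10 mW is at least four times as sensitive as the model with an isothermal wall permits for the Gaussian input. It therefore calls for a change in the model or its constants, and cannot be explained by a more accurate solution.

\end{document}
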